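\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sing}{\operatorname{Sing}}
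\newcommand{\rk}{\operatorname{rk}_{\R}}

\begin{document}

\title[Automorphism groups of minimal threefolds]
{Automorphism groups of minimal threefolds via Lorentzian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Campana, Wang and Zhang. If a group of
automorphisms of a minimal projective threefold acts on the N\'eron--Severi
space through a group which is not virtually solvable, then its radical acts
virtually unipotently, and its semi-simple part has real rank one or is locally
isomorphic to $\SL_3(\R)$ or $\SL_3(\C)$. Unless the threefold contracts onto a
torus quotient, the proof is linear algebra in a Lorentzian space. We also
reprove their characterization of tori among strongly primitive pairs.
\end{abstract}

\subjclass[2020]{14J50, 32H50, 32M05, 37B40}
\keywords{automorphism, minimal threefold, real rank, Hodge index theorem}

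\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety. Its automorphisms act on the
N\'eron--Severi group $\NS(X)$, and hence on the vector spaces $\NS_{\R}(X)$ and
$\NS_{\C}(X)$. We say that a matrix is of {\it null entropy} if all its
eigenvalues have modulus one, and of {\it positive entropy} otherwise. The same
words apply to an automorphism through its action on $\NS_{\C}(X)$. The variety
$X$ is {\it minimal} if its singularities are terminal and $K_X$ is nef;
$\Q$-factoriality is not required.

For $G \le \Aut(X)$, write $G \,|\, \NS_{\C}(X)$ for the image of $G$ in
$\GL(\NS_{\C}(X))$ and $\Gb$ for the Zariski closure of this image. Then $\Gb$
and its solvable radical $R(\Gb)$ are defined over $\Q$. Let $R(G) \lhd G$ be the
preimage of $R(\Gb)$. Our purpose is to give a simpler proof of the following
result.

\begin{theorem}[{\cite[Theorem 1.1]{CWZ}}]\label{Main}
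Let $G$ be a group of automorphisms of a minimal projective threefold $X$.
Assume that $G \,|\, \NS_{\C}(X)$ is not virtually solvable. Then:
\begin{itemize}
\item[(1)] $R(G) \,|\, \NS_{\C}(X)$ is virtually unipotent.
\item[(2)] After passing to a finite-index subgroup of $G$, the group $G/R(G)$
embeds with Zariski-dense image in the semi-simple group $H := \Gb/R(\Gb)$.
Either $H(\R)$ has real rank $1$, or it is locally isomorphic to $\SL_3(\R)$ or
to $\SL_3(\C)$.
\end{itemize}
\end{theorem}

The proof in \cite{CWZ}, the only earlier one we know, obtains (2) from the
classification by Cantat and Zeghib of representations of higher rank groups on
the cohomology of a threefold \cite[\S 5]{CZ}. For (1) it uses Zhang's theorem of
Tits type \cite{Zh}, the abundance theorem and the Iitaka fibration. It then
distinguishes cases according to the dynamical rank of $R(G)$, first on $X$ and
again on a torus.

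None of these steps is needed here. We prove (1) and (2) together, in three cases
which depend only on $X$. Let $C$ be the cone of nef classes on which $c_2(X)$
vanishes.
\begin{itemize}
\item If $K_X \not\equiv 0$, the invariant form $(x,y) \mapsto K_X \cdot x \cdot y$
is Lorentzian modulo its kernel.
\item If $K_X \equiv 0$ and $C$ has no big class, the span of $C$ carries a
Lorentzian form which is invariant up to scalars.
\item If $K_X \equiv 0$ and $C$ has a big class, $X$ contracts onto a torus
quotient, and Schur's lemma on $\C^3$ finishes the proof.
\end{itemize}
The key step is Lemma \ref{fixed}. It shows that in the first two cases split tori
act on the Lorentzian space with finite kernel, which forces real rank one. These
two cases use only the Hodge index theorem, the Perron--Frobenius theorem and the
Levi decomposition. The third uses, as \cite{CWZ} does, the base point free
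theorem and the uniformization theorem of Shepherd-Barron and Wilson.

\medskip
A pair $(X,G)$ is {\it strongly primitive} if no finite-index subgroup of $G$ acts
biregularly on a bimeromorphic model of $X$ which has an equivariant holomorphic
map onto a variety $Y$ with $0 < \dim Y < \dim X$. The second theorem of
\cite{CWZ} is a three-dimensional case of the next statement, which is due to Fu
and Zhang \cite{FZ}. Section \ref{sp} gives a short proof of it, independent of
the rest of the paper.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{CWZ}, \cite[Theorem 1.1]{FZ}}]\label{Second}
Let $X$ be a normal projective variety and $(X,G)$ a strongly primitive pair.
If both $G_0 := G \cap \Aut_0(X)$ and $G/G_0$ are infinite, then $X$ is an abelian
variety and $G_0$ is Zariski-dense in $\Aut_0(X)$.
\end{theorem}

\begin{remark}
(1) Testing the weights of a split torus against the Hodge index theorem is an
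idea of Cantat and Zeghib \cite{CZ}; Lo Bianco \cite{LB} developed it for a single
automorphism. Our use of (L1) below for pairs of nef classes follows Dinh and
Sibony \cite{DS}. What we add is Lemmas \ref{fixed} and \ref{cone} and their use in
Theorem \ref{Rank1}, which makes a classification of weights unnecessary.

(2) The link between automorphisms and the cone $C$ goes back to Wilson \cite{Wi},
and contractions on which $c_2$ vanishes were studied by Oguiso and Sakurai
\cite{OS}. Theorem \ref{Torus} is part of \cite[Theorem 4.1]{CWZ}. We prove it in
full by essentially the same argument, whose lifting step is Beauville's \cite{Be}.
Lemma \ref{integral}(1) is well known (cf.\ \cite{Og}). The rationality argument
in Lemma \ref{linear} has a precursor in the last paragraph of the proof in
\cite{CWZ}.

(3) Claim \ref{nolinear} also follows from \cite[Theorem 1.2]{FZ} or
\cite[Theorem 1]{Br}, which we do not use. Strong primitivity lets us treat only
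commutative and semi-simple groups, and so avoid proving that $-K_X$ is big.
\end{remark}

\section{Lorentzian forms and algebraic groups}\label{prelim}

This section contains all the linear algebra needed for Theorem \ref{Main}.

\begin{setup}\label{notation}{\bf Conventions and standard facts.}
A real vector space with a non-degenerate symmetric form is {\it Lorentzian} if
the signature is $(1,k)$ for some $k \ge 0$. Such a space has two properties.
\begin{itemize}
\item[(L1)] Two orthogonal vectors with non-negative squares are linearly
dependent. (Every plane meets a negative definite hyperplane.)
\item[(L2)] A space of simultaneously $\R$-diagonalizable skew endomorphisms has
dimension at most $1$. (The real rank of $\fso(1,k)$ is at most $1$.)
\end{itemize}

Let $X$ be a normal projective threefold and $V := \NS_{\R}(X)$. An automorphism
$g$ acts on $V$ by $(g^{-1})^*$, preserving a lattice, the nef cone $\Nef(X)$ and
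the intersection form $xyz$. A product $xy$ of two classes is regarded as an
element of $V^*$. For $D \in V$ put
$$q_D(x,y) := Dxy, \qquad V_D := V/\Ker q_D .$$
Thus $x$ is zero in $V_D$ if and only if $Dx = 0$.

The Hodge index theorem says that $(V, q_a)$ is Lorentzian for every ample
$\Q$-Cartier class $a$ (cf.\ \cite[Ch.\ I, \S 4]{Kl}). Fix one such $a$. Products of
three nef classes are non-negative. So (L1) gives $aDD' > 0$ for non-proportional
nef classes $D, D'$, and $a^2D > 0$ for every nef $D \ne 0$. Such a $D$ is a limit of
rational ample classes, so $q_D$ has at most one positive square. Hence
{\it $V_D$ is Lorentzian for every nef $D \ne 0$.}

A connected linear algebraic group $\GG$ over $\Q$ has a Levi decomposition over
$\Q$ (cf.\ \cite{Mo}):
$$\GG = M \ltimes U, \qquad M = ZS, \qquad R(\GG) = Z \ltimes U .$$
Here $U$ is the unipotent radical, $Z$ is the connected centre of the reductive
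group $M$, and $S = [M,M]$ is semi-simple and isogenous to $\GG/R(\GG)$. The real
ranks satisfy $\rk M = \rk Z + \rk S$, and a reductive group has real rank $0$ if
and only if its real points form a compact group. We write $\fs$ for the Lie
algebra of $S(\R)$.

Since $U$ acts trivially on simple $\GG$-modules, the elements $mu$ and $m$, for
$m \in M$ and $u \in U$, have the same eigenvalues on every $\GG$-module. In
particular, {\it if $Z(\R)$ is compact, then all real points of $R(\GG)$ are of
null entropy.}
\end{setup}

\begin{lemma}\label{integral}
Let $\Gamma \le \GL_n(\Z)$ have Zariski closure $\GG$.
\begin{itemize}
\item[(1)] If every element of $\Gamma$ is of null entropy, then the identity
component of $\GG$ is unipotent. So $\Gamma$ is virtually unipotent.
\item[(2)] If $\GG$ is connected and not solvable, then $\rk S \ge 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The characteristic polynomials of the elements of $\Gamma$ have bounded integer
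coefficients, so only finitely many occur on $\Gamma$, and hence on $\GG$. On the
identity component the characteristic polynomial is therefore constant, equal to
$(t-1)^n$.

(2) If $S(\R)$ is compact, then every element of
$[\Gamma,\Gamma] \subseteq S(\R)U(\R)$ is of null entropy. The Zariski closure of
$[\Gamma,\Gamma]$ is $[\GG,\GG]$, which contains $S$. By (1) we get $S = 1$, so
$\GG$ is solvable.
\end{proof}

\begin{lemma}\label{PF}
If $g \in \Aut(X)$ is of positive entropy, there are nonzero nef classes $L_{\pm}$
with $gL_{\pm} = \lambda_{\pm}L_{\pm}$ and $\lambda_+ > 1 > \lambda_- > 0$. Every
$g$-invariant linear form on $V$ vanishes on $L_{\pm}$.
\end{lemma}

\begin{proof}
As $\det g = \pm 1$, both $g$ and $g^{-1}$ have spectral radius greater than $1$. A
linear map preserving a closed convex cone which has interior points and contains
no line has an eigenvector in the cone for its spectral radius \cite{Bi}. Apply
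this to $g^{\pm 1}$ and $\Nef(X)$. The last assertion holds because
$\lambda_{\pm} \ne 1$.
\end{proof}

An endomorphism $\xi$ of $V$ is a {\it derivation} if
$(\xi x)yz + x(\xi y)z + xy(\xi z) = 0$ for all $x,y,z$. For $G \le \Aut(X)$, the
group $\Gb$ preserves the intersection form. So the Lie algebra of an $\R$-split
torus of $\Gb$ consists of simultaneously $\R$-diagonalizable derivations.

\begin{lemma}\label{fixed}
Let $\fa$ be a vector space of simultaneously $\R$-diagonalizable derivations of
$V$, all of which annihilate a nef class $D \ne 0$. Then $\dim \fa \le 1$. If
$D^2 \ne 0$, then $\fa = 0$.
\end{lemma}

\begin{proof}
Let $0 \ne \xi \in \fa$. Choose an eigenvector $u$ of $\xi$ whose eigenvalue $\mu$
has the largest absolute value; thus $\mu \ne 0$. The product of three eigenvectors
vanishes unless their eigenvalues add up to $0$, and $-2\mu$ is not an eigenvalue.
Hence
$$u^2 = 0, \qquad D^2u = 0 .$$
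The classes $u$ and $D$ are linearly independent, and have non-negative squares for
$q_a$. By (L1) we have $aDu \ne 0$, so $u$ is nonzero in $V_D$. Since $\fa D = 0$, the
elements of $\fa$ are skew for $q_D$, and we have just seen that $\fa$ acts
faithfully on $V_D$. Thus $\dim \fa \le 1$ by (L2).

In $V_D$ the vectors $u$ and $D$ are orthogonal, with squares $0$ and $D^3 \ge 0$. By
(L1), $D$ is a multiple of $u$ in $V_D$. As $\xi D = 0$ and $\xi u = \mu u$, this
multiple is zero. So $\fa \ne 0$ implies $D^2 = 0$.
\end{proof}

\begin{lemma}\label{cone}
Let $C \subseteq \Nef(X)$ be a convex cone with linear span $W$. Assume that $C$
contains two non-proportional classes and no big class. Then:
\begin{itemize}
\item[(1)] $(W,q_a)$ is Lorentzian, and $D^2 \ne 0$ for every $D$ in the relative
interior of $C$.
\item[(2)] An element of $\GL(V)$ which preserves $W$ and the intersection form
multiplies $q_a|_W$ by a scalar.
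\end{itemize}
\end{lemma}

\begin{proof}
Let $L, L' \in C$ be non-proportional, and let $D, D'$ be any relative interior
points of $C$, possibly equal. For small $\varepsilon > 0$ the classes
$D - \varepsilon L$ and $D' - \varepsilon L'$ are nef, so
$$aDD' \ge \varepsilon^2 aLL' > 0 .$$
Taking $D = D'$ gives (1), since a subspace of a Lorentzian space which contains a
vector of positive square is Lorentzian.

The polynomial $x^3$ vanishes on $C$, so the intersection form vanishes on $W$.
Hence $D$ and $D'$ are orthogonal isotropic vectors of $V_D$, and both are nonzero
there. By (L1), $DD'$ is a nonzero multiple of $D^2$, and by symmetry also of
$D'^2$. So all these products lie on one line $\R\ell \subseteq V^*$, where we may
take $\ell(a) = 1$. The relative interior of $C$ spans $W$. Therefore
$$xy = q_a(x,y)\,\ell \qquad (x,y \in W).$$
An element as in (2) preserves the line $\R\ell$ spanned by these products, and (2)
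follows.
\end{proof}

The last lemma is for tori. We regard $\C^3$ as $\Lambda \otimes \R$ for a lattice
$\Lambda \cong \Z^6$.

\begin{lemma}\label{linear}
Let $\Gamma \le \GL_3(\C)$ preserve $\Lambda$. Assume that the Zariski closure $\GG$
of $\Gamma \le \GL_6(\Z)$ is connected and not solvable. Then $Z(\R)$ is compact.
Moreover $\fs$ is simple, and it has real rank $1$ or is isomorphic to $\fsl_3(\R)$
or $\fsl_3(\C)$.
\end{lemma}

\begin{proof}
The group $\GG(\R)$ commutes with multiplication by $i$, so
$0 \ne \fs \subseteq \fsl_3(\C)$. The complex Lie algebra $\fs + i\fs$ is semi-simple
and has a faithful representation of dimension $3$. So it is $\fsl_2(\C)$ or
$\fsl_3(\C)$, and its ideal $\fs \cap i\fs$ is everything or zero. Thus $\fs$ is one
of these two algebras or a real form of one. Lemma \ref{integral}(2) excludes the
compact forms. This leaves $\fsl_3(\R)$, $\fsl_3(\C)$ and the rank one algebras
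$\fsl_2(\R)$, $\fsl_2(\C)$, $\fsu(2,1)$.

Write $\C^3 = P_0 \oplus P_1$, where $P_0$ is the subspace annihilated by $\fs$ and
$P_1 = \fs \cdot \C^3$. These are complex subspaces, stable under $M(\R)$, and
rational with respect to $\Lambda$. A non-trivial irreducible representation of
$\fs$ has dimension at least $2$. So $P_1$ is irreducible and
$\dim_{\C} P_0 \le 1$. By Schur's lemma, $Z(\R)$ acts on each $P_j$ by complex
scalars.

The real determinant on $P_j$ is a character $\chi_j$ of $M = \GG/U$ defined over
$\Q$. For $\gamma \in \Gamma$, the number $\chi_j(\gamma)$ is rational, and is a
product of eigenvalues of $\gamma$, which are algebraic units. So
$\chi_j(\gamma) = \pm 1$. As $\Gamma$ is dense in the connected group $\GG$, we get
$\chi_j = 1$. The scalars above therefore have modulus one, and $Z(\R)$ is compact.
\end{proof}

\section{Strongly primitive pairs}\label{sp}

{\it In this section we prove Theorem} \ref{Second}. Call a subgroup of $\Aut_0(X)$
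{\it admissible} if it is closed, connected, of positive dimension and normalized
by $G$.

\begin{claim}\label{orbit}
Every admissible group $N$ has a dense open orbit in $X$.
\end{claim}

\begin{proof}
This is the usual quotient construction (cf.\ \cite[\S 4]{Fu}). By generic
flatness, $x \mapsto [\overline{Nx}]$ defines a rational map from $X$ to $\Hilb(X)$.
It is $G$-equivariant, and its general fibres are the general orbits, which have
positive dimension. The group $G$ acts biregularly on the closure of its graph and
on the closure $Y$ of its image, hence on their normalizations. By strong
primitivity $Y$ is a point.
\end{proof}

\begin{claim}\label{nolinear}
The largest connected linear subgroup of $\Aut_0(X)$ is trivial.
\end{claim}

\begin{proof}
Otherwise this subgroup is admissible. Let $N$ be a linear admissible group of least
dimension, and $\Omega$ its open orbit. The radical and the derived group of $N$ are
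normalized by $G$, so $N$ is commutative or semi-simple. In both cases we show that
$G/G_0$ is finite, contrary to the hypothesis.

Let $N$ be commutative. It acts faithfully, hence freely, on $\Omega$. So
$\Omega \cong (\C^*)^p \times \C^q$ has trivial divisor class group, and the class
group of $X$ is generated by the finitely many prime divisors in
$X \setminus \Omega$. These are permuted by $G$. Thus a finite-index subgroup of $G$
fixes the class of a very ample divisor. It then lies in the algebraic group of
projective transformations of $X$ in the corresponding embedding, which has finitely
many components.

Let $N$ be semi-simple. Its outer automorphism group is finite, so a finite-index
subgroup of $G$ lies in $NN'$, where $N'$ is the centralizer of $N$ in $\Aut(X)$. Fix
$x \in \Omega$. The graph of $g \in N'$ is the closure of the $N$-orbit of $(x,gx)$
in $X \times X$. By generic flatness and Noetherian induction, the closures of the
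$N$-orbits in $X \times X$ have only finitely many Hilbert polynomials. Since
$\Aut(X)$ is open in $\Hilb(X \times X)$, the group $N'$ meets only finitely many
components of $\Aut(X)$.
\end{proof}

By Claim \ref{nolinear} and Chevalley's structure theorem, $\Aut_0(X)$ is an abelian
variety. The identity component $N$ of the Zariski closure of $G_0$ is admissible.
Its dense orbit is complete, so it is all of $X$. As $N$ is commutative and acts
faithfully, we get $X \cong N$ and $N = \Aut_0(X)$. This proves Theorem
\ref{Second}.

\section{Minimal threefolds and their torus quotients}\label{mt}

\begin{setup}\label{c2}{\bf The second Chern class.}
Let $X$ be a minimal projective threefold. Its singularities are terminal, hence
isolated \cite[Corollary 5.18]{KM}. Take an $\Aut(X)$-equivariant projective
resolution $f : Y \to X$ which is an isomorphism over the smooth locus. Then
$c_2(X) \cdot x := c_2(Y) \cdot f^*x$ is an $\Aut(X)$-invariant linear form on $V$.
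We obtain an $\Aut(X)$-stable convex cone
$$C := \{ D \in \Nef(X) \mid c_2(X) \cdot D = 0 \} .$$
We shall quote two results.
\begin{itemize}
\item[(B)] {\it Base point free theorem} (\cite[Theorem 3.9.1]{BCHM}, applied on a
small $\Q$-factorialization). If $K_X \equiv 0$ and $D$ is a nef and big
$\R$-Cartier divisor on $X$, then $D \sim_{\R} \sigma^*D'$ for a birational morphism
$\sigma : X \to X'$ onto a normal projective variety and an ample $\R$-divisor $D'$.
\item[(U)] {\it Uniformization} (\cite{SW}, in the form of
\cite[Corollary 1.2]{GK}). Let $X'$ be a projective threefold with canonical
singularities and $K_{X'} \equiv 0$. Let $f' : Y \to X'$ be a projective resolution
such that $K_Y$ is $f'$-nef over the complement of a finite set. If
$c_2(Y) \cdot f'^*D' = 0$ for an ample $\R$-divisor $D'$, then $X' \cong T/F$, where
$T$ is an abelian threefold and $F$ is a finite group acting freely outside a finite
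set.
\end{itemize}
\end{setup}

\begin{theorem}\label{Torus}
Assume that $K_X \equiv 0$ and that $C$ contains a big class. Then there is an
$\Aut(X)$-equivariant birational morphism $\sigma : X \to X' = T/F$, with $T$ an
abelian threefold and $F$ a finite group, such that every automorphism of $X'$ lifts
to $T$.
\end{theorem}

\begin{proof}
A divisor $D$ whose class is in the relative interior of $C$ is nef and big. Take
$\sigma$ and $D'$ from (B). A curve is contracted by $\sigma$ exactly when $D$ vanishes
on it, that is, when all of $C$ vanishes on it. This condition is
$\Aut(X)$-invariant, so $\sigma$ is equivariant.

Applied to $D + K_X \equiv D$, (B) gives the same morphism. So $K_X$ is $\R$-linearly
equivalent to a pullback from $X'$, whence $K_{X'}$ is $\Q$-Cartier and
$K_X = \sigma^*K_{X'}$. Thus $X'$ has canonical singularities and $K_{X'} \equiv 0$.
The resolution $f' = \sigma \circ f$ is crepant outside the finite set
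$\sigma(\Sing X)$, and $c_2(Y) \cdot f'^*D' = c_2(X) \cdot D = 0$. By (U) we have
$X' = T/F$. Dividing $T = \C^3/\Lambda$ by the translations in $F$, we may assume that
$F$ contains no non-trivial translation.

Let $T^{\circ}$ be the locus where $F$ acts freely. Its complement is finite. So
$\pi_1(T^{\circ}) = \Lambda$, and $T^{\circ}/F$ is the smooth locus of $X'$ by purity
of the branch locus. The group $\pi_1(T^{\circ}/F)$ consists of the affine maps of
$\C^3$ which lift elements of $F$. Its translation subgroup is $\Lambda$. This
subgroup is characteristic, being the set of elements with finitely many conjugates.
Hence every automorphism of $X'$ lifts to $T^{\circ}$, and the lift extends to $T$ by
Hartogs' theorem.
\end{proof}

The next theorem settles all the remaining threefolds.

\begin{theorem}\label{Rank1}
Assume that $K_X \not\equiv 0$ or that $C$ contains no big class. Let
$G \le \Aut(X)$ be such that $\Gb$ is connected and not solvable. Then
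$\Gb/R(\Gb)$ has real rank $1$, and every element of $R(G)$ is of null entropy.
\end{theorem}

\begin{proof}
Write $\Gb = ZS \ltimes U$ as in \ref{notation}. By Lemma \ref{integral}(2) we have
$\rk S \ge 1$.

\smallskip
{\it Case 1: $K_X \not\equiv 0$.} The group $\Gb$ fixes the nonzero nef class $K_X$.
Lemma \ref{fixed}, applied to a maximal $\R$-split torus of $ZS$, gives
$\rk Z + \rk S \le 1$. So $\rk S = 1$ and $Z(\R)$ is compact. Both assertions follow.

\smallskip
{\it Case 2: $C$ contains no big class.} By Lemma \ref{integral}(1), $G$ has an
element of positive entropy. Its two nef eigenvectors lie in $C$ by Lemma \ref{PF},
so Lemma \ref{cone} applies. The span $W$ of $C$ is stable under $G$, hence under
$\Gb(\R)$. Thus $\Gb(\R)$ preserves the Lorentzian form $q_a|_W$ up to scalars, and
$\fs = [\fs,\fs]$ acts on $W$ by skew endomorphisms.

Let $\fa \subseteq \fs$ be the Lie algebra of a maximal $\R$-split torus of $S$. An
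element of $\fa$ which acts as zero on $W$ annihilates a nef class $D$ with
$D^2 \ne 0$, so it is zero by Lemma \ref{fixed}. Hence $\fa$ acts faithfully on $W$,
and $\rk S = 1$ by (L2). In particular,
\begin{equation}
\text{some element of $\fs$ has a nonzero real eigenvalue on $W$.} \tag{$*$}
\end{equation}

Suppose that $r \in R(G)$ is of positive entropy. Write its image in $R(\Gb)$ as $zu$,
with $z \in Z(\R)$ and $u \in U(\R)$. The nef eigenvectors of $r$ lie in $C$. So
$r|_W$, and hence $z|_W$, has real eigenvalues $\lambda_+ > 1 > \lambda_- > 0$. Let $z$
multiply $q_a|_W$ by $\chi$, and choose $\lambda \in \{\lambda_+,\lambda_-\}$ with
$\lambda^2 \ne \chi$. The adjoint of $z|_W$ is $\chi z^{-1}|_W$, so $\chi/\lambda$ is
another eigenvalue of $z|_W$.

Neither $\lambda$ nor $\chi/\lambda$ has square $\chi$, so their eigenspaces in $W$ are
totally isotropic. By (L1) they are two non-orthogonal lines. They therefore span a
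plane of signature $(1,1)$, whose orthogonal complement in $W$ is negative definite.
The algebra $\fs$ commutes with $z$, so it preserves each line; being semi-simple, it
annihilates both. On the definite complement a skew endomorphism has only imaginary
eigenvalues. This contradicts $(*)$.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{Main}.}
Replace $G$ by the preimage of the identity component of $\Gb$. This does not change
$R(G)$, and now $\Gb$ is connected and not solvable. By the definition of $R(G)$, the
map $G/R(G) \to H$ is injective with Zariski-dense image. In view of Lemma
\ref{integral}(1), it remains to show that every element of $R(G)$ is of null entropy
and that $H(\R)$ is as stated.

By Theorem \ref{Rank1} we may assume that $K_X \equiv 0$ and that $C$ contains a big
class. Take $\sigma : X \to X' = T/F$ from Theorem \ref{Torus}, with
$T = \C^3/\Lambda$. The lifts to $T$ of the elements of $G$ form a group which maps onto
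$G$. Choose a finite-index subgroup $\widetilde{G}$ of it which stabilizes every
$\sigma$-exceptional prime divisor of $X$, and whose action on $\Lambda$ has connected
Zariski closure $\GG$.

The variety $X' = T/F$ is $\Q$-factorial. For a Cartier divisor $E$ on $X$, the
difference $E - \sigma^*\sigma_*E$ is exceptional, hence fixed by $\widetilde{G}$. So
$$V = \sigma^*\NS_{\R}(X') \oplus V_0 ,$$
where $\widetilde{G}$ acts trivially on $V_0$. Pullback embeds $\NS_{\R}(X')$
equivariantly in $H^2(T,\R) = \bigwedge^2 (\Lambda \otimes \R)^*$. Hence the action of
$\widetilde{G}$ on $V$ is the restriction of an algebraic representation of $\GG$
defined over $\R$. The image of this representation is the Zariski closure of the image
of a finite-index subgroup of $G$, so it is $\Gb$.

Thus $\GG$ is not solvable, and Lemma \ref{linear} applies to it. The surjection
$\GG \to \Gb$ maps radical onto radical and unipotent radical onto unipotent radical.
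So the torus $Z$ of $\Gb$ is a quotient over $\R$ of that of $\GG$, and has real rank
$0$. Every element of $R(G)$ is therefore of null entropy. Finally, $H$ is a non-trivial
quotient of $\GG/R(\GG)$, whose real Lie algebra is simple. So $H(\R)$ has that same Lie
algebra, which has real rank $1$ or is $\fsl_3(\R)$ or $\fsl_3(\C)$. \qed
\end{setup}

\end{document}
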